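\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\rw}{\mathrm{Rw}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Com}{\mathcal{C}}

\begin{document}
\title[Rewriting probability]{The gap in the rewriting probability of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20P05; 20D60; 20F70}
\keywords{Commuting probability, rewriteable groups, permutational property}

\begin{abstract}
An $n$-tuple of elements of a group is rewriteable if some nontrivial permutation of its entries leaves their product unchanged. Let $\rw_n(G)$ be the probability that a random $n$-tuple in a finite group $G$ is rewriteable. In 1992 Leavitt, Sherman and Walker conjectured that for every $n$ there is a constant $\rho_n<1$ such that either $\rw_n(G)=1$ or $\rw_n(G)\leq\rho_n$.

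We prove the conjecture and find the order of magnitude of the best constant. If $\rw_n(G)\neq1$, then $1-\rw_n(G)\geq 2^{-45n^3\log^2n}$ (Theorem \ref{main1}). On the other hand, for large $n$ there are $2$-groups with $0<1-\rw_n(G)\leq2^{-cn^3/\log n}$, where $c>0$ is an absolute constant (Theorem \ref{main2}).

We also obtain a gap for more general systems of equations, including those defining Blyth's rewriting property (Theorem \ref{main3}).
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, let $\pr(G)$ denote the proportion of pairs $(x,y)\in G^2$ with $xy=yx$. This invariant has a natural analogue for longer products. Let $n\geq2$. A tuple $(x_1,\dots,x_n)\in G^n$ is called \emph{rewriteable} if
\[ x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(n)}=x_1x_2\cdots x_n \]
for some permutation $\sigma\neq1$. We put
\[ \rw_n(G)=\frac{|\{x\in G^n\mid x \text{ is rewriteable}\}|}{|G|^n}, \]
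so that $\rw_2(G)=\pr(G)$.

A group in which all $n$-tuples are rewriteable is said to have the permutational property $P_n$. Restivo and Reutenauer used this property in their work on the Burnside problem for semigroups \cite{RR}. Curzio, Longobardi, Maj and Robinson showed that a group has $P_n$ for some $n$ if and only if it is finite-by-abelian-by-finite \cite{CLMR}.

A finite group with $\rw_2(G)>5/8$ is abelian \cite{Gu}. Leavitt, Sherman and Walker \cite{LSW} conjectured that the same phenomenon occurs for products of any length.\medskip

{\it For every $n\geq2$ there is $\rho_n<1$ such that $\rw_n(G)\leq\rho_n$ for all finite groups $G$ that do not have $P_n$.}\medskip

The case $n=3$ was settled by Ellenberg, with the best constant $17/18$ \cite{El}. We know of no earlier proof for general $n$. Our first result confirms the conjecture with an explicit bound. All logarithms are to the base $2$.

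\begin{theorem}\label{main1}
Let $n\geq2$ and let $G$ be a finite group that does not have $P_n$. Then
\[ 1-\rw_n(G)\geq 2^{-45\,n^3\log^2n}. \]
\end{theorem}

Apart from logarithmic factors, the exponent cannot be improved, even for $2$-groups of class two.

\begin{theorem}\label{main2}
There is a constant $c>0$ such that for every sufficiently large $n$ some finite $2$-group $G$ of class two satisfies
\[ 0<1-\rw_n(G)\leq 2^{-c\,n^3/\log n}. \]
\end{theorem}

Together the two theorems give the size of the gap.

\begin{corollary}\label{cor1}
Let $\rho_n$ be the supremum of $\rw_n(G)$ over all finite groups $G$ that do not have $P_n$. Then $\rho_n<1$ for every $n\geq2$, and
\[ 1-\rho_n=2^{-n^{3+o(1)}}\quad\text{as } n\to\infty. \]
\end{corollary}

We do not determine the correct power of $\log n$ in the exponent.

For a profinite group $G$ we define $\rw_n(G)$ as the normalized Haar measure of the closed set of rewriteable $n$-tuples. The same constant works in this setting.

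\begin{corollary}\label{cor2}
A profinite group $G$ with $\rw_n(G)>\rho_n$ has $P_n$.
\end{corollary}

If one asks only for the existence of a gap, there is a much shorter argument, which applies to a wider class of equations. Call an equation $u=v$ over $G$ \emph{linear} if $u$ and $v$ are products of unknowns and elements of $G$, and each unknown occurs at most once in $u$ and at most once in $v$.

\begin{theorem}\label{main3}
Consider $m$ linear equations in $n$ unknowns over a finite group $G$. If some $n$-tuple satisfies none of them, then at least $2^{-mn}|G|^n$ tuples satisfy none of them.
\end{theorem}

Blyth \cite{Bl} studied the weaker property $Q_n$, which requires that for every $n$-tuple two of the $n!$ products coincide. Theorem \ref{main3} shows that the corresponding probability has a gap as well. For $P_n$ it gives only the bound $1-\rho_n\geq2^{-n\cdot n!}$, which is doubly exponentially small. The point of Theorem \ref{main1} is that the $n!-1$ rewriting equations can be controlled by the centralizers of just $n$ elements.

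Section \ref{prelim} contains some elementary counting lemmas. In Section \ref{tuples} we study how a fixed element acts on the abelian subgroup generated by a random commuting tuple. This is the main tool for Theorem \ref{main1}, which is proved in Section \ref{thm1}. The groups required for Theorem \ref{main2} are analysed in Section \ref{class2}. The last section is devoted to Theorem \ref{main3} and the corollaries.

\section{Preliminaries}\label{prelim}

Random elements of finite sets are always uniformly distributed. For a finite group $D$ we write $\Com_k(D)$ for the set of $k$-tuples of pairwise commuting elements of $D$, and we put $N_k(D)=|\Com_k(D)|$.

The first part of the next lemma is classical (see \cite{Ga}).

\begin{lemma}\label{count}
Let $G$ be a finite group and $E\leq D\leq G$.
\begin{enumerate}
\item $\pr(D)\geq\pr(G)$.
\item $N_k(D)\geq|D|^k\,\pr(G)^{k(k-1)/2}$ for every $k\geq1$.
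\item Let $I\subseteq\{1,\dots,k\}$. The number of tuples $z\in\Com_k(D)$ with $z_j\in E$ for all $j\notin I$ is at most $|D:E|^{|I|}N_k(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For every $x\in G$ we have $|C_D(x)|/|D|\geq|C_G(x)|/|G|$. Thus the proportion of commuting pairs does not decrease when we pass from $G\times G$ to $G\times D$, and then to $D\times D$.

(2) Put $\epsilon=\pr(G)$. We use induction on $k$, for all subgroups $D$ at once. The case $k=1$ is trivial. For $k\geq2$, the induction hypothesis, convexity and (1) give
\begin{align*}
N_k(D)=\sum_{x\in D}N_{k-1}(C_D(x))&\geq\epsilon^{(k-1)(k-2)/2}\sum_{x\in D}|C_D(x)|^{k-1}\\
&\geq\epsilon^{(k-1)(k-2)/2}\,|D|\,(\epsilon|D|)^{k-1}.
\end{align*}

(3) Take $i\in I$ and fix all entries other than $z_i$. The possible values of $z_i$ form a subgroup $C$ of $D$, and $|C|\leq|D:E|\,|C\cap E|$. So removing $i$ from $I$ divides the number of tuples by at most $|D:E|$. Now remove the elements of $I$ one at a time.
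\end{proof}

\begin{lemma}\label{crude}
For every finite group $G$ we have $\rw_n(G)\leq n!\,\pr(G)$.
\end{lemma}
\begin{proof}
Fix $\sigma\neq1$. Let $i$ be the least index moved by $\sigma$, and let $j=\sigma(i)$. Then $j>i$. After cancelling $x_1\cdots x_{i-1}$, the equation for $\sigma$ reads $x_jb=ax_jc$, where $a=x_i\cdots x_{j-1}$ and $b,c$ do not involve $x_j$. When the other variables are fixed, it has at most $|C_G(a)|$ solutions $x_j$. Since $a$ is uniformly distributed in $G$, the equation holds with probability at most $\pr(G)$. It remains to sum over $\sigma$.
\end{proof}

The following lemma allows us to pass from long commuting tuples to arbitrary short ones.

\begin{lemma}\label{entropy}
Let $D$ be a subgroup of a finite group $G$, let $k$ be a multiple of $n$, and let $Y\subseteq G^n$. Suppose that $(z_1,\dots,z_n)\in Y$ for at least half of the tuples $z\in\Com_k(D)$. Then
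\[ \log\frac{|G|^n}{|Y|}\leq2+\frac{2n}{k}\log\frac{|G|^k}{N_k(D)}. \]
\end{lemma}
\begin{proof}
Cut a random $z\in\Com_k(D)$ into $k/n$ blocks of length $n$. The blocks are identically distributed, because $\Com_k(D)$ is invariant under permutations of the coordinates. Let $H$ be the Shannon entropy of one block, and let $\theta\geq1/2$ be the probability that it lies in $Y$. Subadditivity of entropy, followed by conditioning on membership in $Y$, gives
\[ \frac nk\log N_k(D)\leq H\leq1+\theta\log|Y|+(1-\theta)\log|G|^n. \]
Hence $\theta\log(|G|^n/|Y|)\leq1+(n/k)\log(|G|^k/N_k(D))$, and the lemma follows.
\end{proof}

\section{Random commuting tuples}\label{tuples}

In this section $G$ is a finite group, $0<\eta<1$, and $n,s,k$ are positive integers with $k\geq2(n+s)$. For $z\in\Com_k(G)$ we put
\[ B(z)=\langle z_{n+1},\dots,z_k\rangle. \]
This is an abelian group. Given $D\leq G$, we say that an element $t\in G$ is \emph{$D$-small} if
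\begin{equation}\label{small}
|B(z):C_{B(z)}(t)|\leq2^s
\end{equation}
for at least $\eta N_k(D)$ of the tuples $z\in\Com_k(D)$. The element $t$ need not normalize $D$.

\begin{lemma}\label{step}
Let $t$ be $D$-small and put $E=C_D(t)$. Then
\[ N_k(D)\leq\eta^{-1}\,2^{k(s+1)}\,|D:E|^{n+s}\,N_k(E). \]
\end{lemma}
\begin{proof}
For each abelian subgroup $A$ of $D$ fix a transversal $T_A$ of $A\cap E$ in $A$.

Let $z\in\Com_k(D)$ satisfy \eqref{small} and write $B=B(z)$. The group $B/(B\cap E)$ has order at most $2^s$. So there is a set $I\subseteq\{n+1,\dots,k\}$ with $|I|\leq s$ such that $B=(B\cap E)A$, where $A=\langle z_i\mid i\in I\rangle$. Then $T_A$ is a transversal of $B\cap E$ in $B$, and $|T_A|\leq2^s$.

Put $J=\{n+1,\dots,k\}\setminus I$. For $j\in J$ write
\[ z_j=z_j'b_j,\qquad z_j'\in B\cap E,\quad b_j\in T_A, \]
and for $j\notin J$ put $z'_j=z_j$. All the $z'_j$ lie in the abelian group $\langle z_1,\dots,z_k\rangle$, so $z'\in\Com_k(D)$.

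The tuple $z$ can be recovered from $I$, $z'$ and $(b_j)_{j\in J}$. There are at most $2^k$ possibilities for $I$. Given $I$, there are at most $|D:E|^{n+s}N_k(E)$ possibilities for $z'$, by Lemma \ref{count}(3). Finally, $I$ and $z'$ determine $A$, which leaves at most $2^{sk}$ possibilities for $(b_j)_{j\in J}$. Since at least $\eta N_k(D)$ tuples $z$ satisfy \eqref{small}, we obtain the inequality.
\end{proof}

We have no useful bound for the index $|D:E|$ in a single application of Lemma \ref{step}. However, when the lemma is applied repeatedly these indices multiply to the index of the last subgroup, and this factor can be absorbed because $n+s\leq k/2$.

\begin{proposition}\label{regular}
Let $p_0,\dots,p_n\in G$. There is a subgroup $D$ of $G$ with the following properties.
\begin{enumerate}
\item Every $D$-small element of the form $p_ap_b^{-1}$ centralizes $D$.
\item $\displaystyle \log\frac{|G|^k}{N_k(D)}\leq k^2\log\frac1{\pr(G)}+2nk(s+1)+2n\log\frac1\eta$.
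\end{enumerate}
\end{proposition}
\begin{proof}
Start with $D_0=G$. If some element $t=p_ap_b^{-1}$ is $D_i$-small and does not centralize $D_i$, put $D_{i+1}=C_{D_i}(t)$. Otherwise stop and put $D=D_i$.

Write $a\sim_ib$ if $p_ap_b^{-1}$ centralizes $D_i$. This is an equivalence relation on $\{0,\dots,n\}$, and $\sim_{i+1}$ is strictly coarser than $\sim_i$. So the process stops after at most $n$ steps, and $D$ satisfies (1).

Multiplying the inequalities supplied by Lemma \ref{step} we get
\[ N_k(G)\leq\big(\eta^{-1}2^{k(s+1)}\big)^n\,|G:D|^{n+s}\,N_k(D). \]
Let $\lambda=\log(|G|^k/N_k(D))$. Since $N_k(D)\leq|D|^k$, we have $\log|G:D|\leq\lambda/k$, and so $(n+s)\log|G:D|\leq\lambda/2$. Estimating $N_k(G)$ by Lemma \ref{count}(2) we deduce that
\[ \lambda\leq\frac{k^2}2\log\frac1{\pr(G)}+nk(s+1)+n\log\frac1\eta+\frac\lambda2. \]
This is (2).
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{thm1}

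The statement to be proved is the following.\medskip

{\it If a finite group $G$ contains an $n$-tuple that is not rewriteable, then the proportion of such tuples in $G^n$ is at least $2^{-45n^3\log^2n}$.}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\pr(G)\leq1/(2\cdot n!)$, then $\rw_n(G)\leq1/2$ by Lemma \ref{crude}, and we are done. So assume that $\pr(G)>1/(2\cdot n!)$. Put
\[ u=\lceil\log n\rceil+1,\quad s=un,\quad k=2(u+1)n,\quad \eta=\frac1{4n(n+1)}. \]
Then $k=2(n+s)$ is a multiple of $n$, and
\begin{equation}\label{parameters}
2^s\geq(2n)^n\geq4\cdot n!,\qquad \log\frac1{\pr(G)}\leq s,\qquad\log\frac1\eta\leq k.
\end{equation}

Let $(g_1,\dots,g_n)$ be a tuple that is not rewriteable. Put $p_0=1$ and $p_i=g_1\cdots g_i$. The substitution
\[ x_i=p_{i-1}^{-1}z_ip_i\qquad(i=1,\dots,n) \]
defines a bijection $(z_1,\dots,z_n)\mapsto(x_1,\dots,x_n)$ of $G^n$. Let $Y$ be the set of those $(z_1,\dots,z_n)$ for which $(x_1,\dots,x_n)$ is not rewriteable. Thus $|Y|/|G|^n=1-\rw_n(G)$.

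We have $x_1\cdots x_n=z_1\cdots z_np_n$. Therefore, for a permutation $\sigma\neq1$, the equation $x_{\sigma(1)}\cdots x_{\sigma(n)}=x_1\cdots x_n$ is equivalent to
\begin{equation}\label{rewritten}
t_0\,z_{\sigma(1)}\,t_1\,z_{\sigma(2)}\cdots t_{n-1}\,z_{\sigma(n)}\,t_n=z_1z_2\cdots z_n,
\end{equation}
where
\[ t_0=p_0p_{\sigma(1)-1}^{-1},\qquad t_j=p_{\sigma(j)}p_{\sigma(j+1)-1}^{-1}\ \ (0<j<n),\qquad t_n=p_{\sigma(n)}p_n^{-1}. \]
Whatever $\sigma$ is, all the coefficients $t_j$ have the form $p_ap_b^{-1}$. The choice $z_1=\dots=z_n=1$ corresponds to $(g_1,\dots,g_n)$, and so
\begin{equation}\label{witness}
t_0t_1\cdots t_n\neq1.
\end{equation}

Let $D$ be the subgroup given by Proposition \ref{regular}. Call a tuple $z\in\Com_k(D)$ \emph{regular} if
\[ |B(z):C_{B(z)}(t)|>2^s \]
for every $t=p_ap_b^{-1}$ that does not centralize $D$. There are at most $n(n+1)$ such elements $t$, and none of them is $D$-small. Hence at least three quarters of the tuples in $\Com_k(D)$ are regular.

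We claim that, for each $\sigma\neq1$, the proportion of regular tuples satisfying \eqref{rewritten} is at most $2^{-s}$.

Suppose first that $t_0,\dots,t_{n-1}$ all centralize $D$. For $z\in\Com_k(D)$ the left-hand side of \eqref{rewritten} is then equal to $z_1\cdots z_n\,t_0\cdots t_n$. By \eqref{witness}, no tuple in $\Com_k(D)$ satisfies \eqref{rewritten}.

Otherwise, let $j\leq n-1$ be the least index such that $t_j$ does not centralize $D$, and put $i=\sigma(j+1)$. Let $z$ be regular and write $B=B(z)$. For $b\in B$, replacing $z_i$ by $bz_i$ gives another tuple in $\Com_k(D)$. Since $i\leq n$, the subgroup $B$ does not change, and the new tuple is regular. In this way the regular tuples are partitioned into classes, and the class of $z$ is parametrized by $b\in B$. On this class \eqref{rewritten} takes the form
\[ c\,t_j\,b\,d=b\,e, \]
where
\[ c=t_0z_{\sigma(1)}\cdots t_{j-1}z_{\sigma(j)},\quad d=z_{\sigma(j+1)}t_{j+1}\cdots z_{\sigma(n)}t_n,\quad e=z_1\cdots z_n \]
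do not depend on $b$ (and $c=1$ if $j=0$). By the choice of $j$, the element $c$ centralizes $B$. So the equation says that $b^{-1}t_jb=c^{-1}ed^{-1}$. Its solutions $b\in B$, if there are any, form a coset of $C_B(t_j)$. As $z$ is regular, this subgroup has index greater than $2^s$ in $B$. The claim follows.

By the claim and \eqref{parameters}, at most a quarter of the regular tuples satisfy \eqref{rewritten} for some $\sigma\neq1$. Thus $(z_1,\dots,z_n)\in Y$ for at least half of the tuples $z\in\Com_k(D)$. Proposition \ref{regular}(2) and \eqref{parameters} give
\[ \log\frac{|G|^k}{N_k(D)}\leq k^2s+2nk(s+2). \]
Now Lemma \ref{entropy} shows that
\begin{align*}
\log\frac{|G|^n}{|Y|}&\leq2+2nks+4n^2(s+2)\\
&=4(u^2+2u)n^3+8n^2+2\ \leq\ 5(u+1)^2n^3.
\end{align*}
Since $u+1=\lceil\log n\rceil+2\leq3\log n$ for all $n\geq2$, the right-hand side is at most $45n^3\log^2n$, as required.
\end{proof}

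\section{The case of $2$-groups of class two}\label{class2}

The groups in Theorem \ref{main2} will be direct products of $n-1$ large extraspecial groups. We first translate the problem into linear algebra.

We regard $\sigma\in S_n$ as the arrangement $\sigma(1),\dots,\sigma(n)$ of the letters $1,\dots,n$. A pair $i<j$ is \emph{inverted} in an arrangement if $j$ precedes $i$. Let $V$ be the $\F_2$-space of all families $f=(f_{ij})_{1\leq i<j\leq n}$. For $f\in V$ and an arrangement $\sigma$ of some or all of the letters, let $f(\sigma)$ be the sum of the $f_{ij}$ over the pairs inverted in $\sigma$.

Let $X_m$ be an extraspecial group of order $2^{2m+1}$, with centre $\langle w\rangle$. A tuple $x\in X_m^n$ determines a vector $f\in V$ by the rule $[x_i,x_j]=w^{f_{ij}}$. Sorting the factors by adjacent transpositions we see that
\begin{equation}\label{sorting}
x_{\sigma(1)}\cdots x_{\sigma(n)}=x_1\cdots x_n\,w^{f(\sigma)}.
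\end{equation}

Let $\pi_n$ be the probability that independent random vectors $f_1,\dots,f_{n-1}\in V$ have no common zero $\sigma\in S_n$ other than $\sigma=1$.

\begin{lemma}\label{limit}
We have $\pi_n>0$. If $G_m$ is the direct product of $n-1$ copies of $X_m$, then $1-\rw_n(G_m)\to\pi_n$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Every $\sigma\neq1$ inverts some pair $(i,i+1)$. So the characteristic vectors of these $n-1$ pairs have no common zero $\sigma\neq1$, and $\pi_n>0$.

Commutation induces a nondegenerate alternating form on $X_m/\langle w\rangle$. If $x_1,\dots,x_{j-1}$ are linearly independent modulo $\langle w\rangle$ and $x_j$ is random, then $(f_{ij})_{i<j}$ is uniformly distributed in $\F_2^{j-1}$. The probability that $n$ random elements are dependent modulo $\langle w\rangle$ is at most $2^{n-2m}$. It follows by induction on $j$ that the distribution of the vector $f$ attached to a random $x\in X_m^n$ tends to the uniform one as $m\to\infty$.

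A random tuple in $G_m^n$ gives $n-1$ independent vectors of this kind. By \eqref{sorting}, the tuple is rewriteable exactly when they have a common zero $\sigma\neq1$.
\end{proof}

Next we show that a small number of vectors always have many common zeros. The proof imitates the usual computation of the minimum distance of a Reed--Muller code.

\begin{lemma}\label{zeros}
Let $U$ be a subspace of $V$ of dimension $d$. Then at least $n!/n^{4d}$ permutations $\sigma\in S_n$ satisfy $f(\sigma)=0$ for all $f\in U$.
\end{lemma}
\begin{proof}
Consider $\F_2$-valued functions on the set of arrangements of $r\leq n$ letters. Say that such a function has degree at most $e$ if it is a sum of functions each of which depends only on the positions of at most $e$ letters. We show by induction on $e$ that a nonzero function $F$ of degree at most $e$ is nonzero on at least $r!/n^{2e}$ arrangements.

This is clear if $F$ is constant, and in particular if $e=0$. Otherwise there are two letters $a,b$ and an arrangement in which interchanging $a$ and $b$ changes the value of $F$. Reserve the two positions occupied by $a$ and $b$ in that arrangement. Each arrangement $\tau$ of the other $r-2$ letters in the other positions has two completions $\tau_1,\tau_2$. Put $F'(\tau)=F(\tau_1)+F(\tau_2)$. Then $F'\neq0$. The summands of $F$ that involve neither $a$ nor $b$ cancel in $F'$, and each remaining summand involves at most $e-1$ of the other letters. So $F'$ has degree at most $e-1$. By induction it is nonzero on at least $(r-2)!/n^{2e-2}\geq r!/n^{2e}$ arrangements $\tau$. Each of these has a completion on which $F$ is nonzero, and the induction is complete.

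Now let $f_1,\dots,f_d$ be a basis of $U$. The function $\prod_i(1+f_i(\sigma))$ has degree at most $2d$ and is nonzero at $\sigma=1$. Its support is the set of common zeros of $U$.
\end{proof}

For $f\in V$ put
\[ \beta(f)=\frac1{n!}\sum_{\sigma\in S_n}(-1)^{f(\sigma)}, \]
and call $f$ \emph{biased} if $|\beta(f)|>8^{-n}$.

We will use McDiarmid's inequality \cite{Mc}. It states that if $Z$ is a real function of $N$ independent random variables, and changing one variable changes $Z$ by at most $\delta$, then $Z$ exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/(N\delta^2))$.

\begin{lemma}\label{biased}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$, a random $f\in V$ is biased with probability at most $2^{-\gamma n^2}$.
\end{lemma}
\begin{proof}
Fix an integer $l\geq2$ such that $2^{l+1}/\sqrt{l!}\leq8^{-4l}$, and let $n\geq2l$. For a set $A$ of $l$ letters, let $\beta_A(f)$ be the average of $(-1)^{f(\tau)}$ over the arrangements $\tau$ of $A$. Distinct arrangements of $A$ invert distinct sets of pairs, so the maps $f\mapsto(-1)^{f(\tau)}$ are distinct characters of $V$. By orthogonality, the mean of $\beta_A(f)^2$ over $f\in V$ is $1/l!$.

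Let $Z(f)$ be the average of $|\beta_A(f)|$ over all $l$-element sets $A$. By the Cauchy--Schwarz inequality, the mean of $Z$ is at most $1/\sqrt{l!}$. Changing one of the $\binom n2$ coordinates of $f$ affects only the sets $A$ that contain the corresponding pair, and so it changes $Z(f)$ by at most $\binom l2/\binom n2$. By McDiarmid's inequality, $Z(f)>2/\sqrt{l!}$ with probability at most
\[ \exp\left(-\frac{2\binom n2}{l!\,\binom l2^2}\right). \]
As $l$ is fixed, it is enough to show that $f$ is not biased when $Z(f)\leq2/\sqrt{l!}$.

Let $q=\lfloor n/(2l)\rfloor$, so that $q\geq n/(4l)$. For a random $\sigma\in S_n$ and $j=1,\dots,q$, let $A_j$ be the set of letters in positions $(j-1)l+1,\dots,jl$, and let $\tau_j$ be their arrangement. Condition on the sets $A_1,\dots,A_q$ and on the letters in each of the last $n-ql$ positions. Then $\tau_1,\dots,\tau_q$ are independent and uniformly distributed, and $f(\sigma)$ differs from $\sum_jf(\tau_j)$ by a constant. Hence $|\beta(f)|$ is at most the expectation of $\prod_j|\beta_{A_j}(f)|$.

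Given $A_1,\dots,A_{j-1}$, the set $A_j$ is a random $l$-element subset of a set of $n'\geq n/2+l$ letters. Since $\binom nl\leq2^l\binom{n'}l$, the conditional expectation of $|\beta_{A_j}(f)|$ is at most $2^lZ(f)\leq8^{-4l}$. Therefore $|\beta(f)|\leq8^{-4lq}\leq8^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $n$ be large. Suppose that $f_1,\dots,f_{n-1}\in V$ have no common zero $\sigma\neq1$. Let $W$ be their span, and let $U$ be the span of the biased vectors in $W$. We claim that $\dim U>n/(4\log n)$.

For every subspace $T$ of $V$, the proportion of $\sigma\in S_n$ at which all vectors of $T$ vanish is equal to $|T|^{-1}\sum_{f\in T}\beta(f)$. If the claim is false, then Lemma \ref{zeros} gives
\[ \sum_{f\in U}\beta(f)\geq n^{-4\dim U}\geq2^{-n}. \]
No vector of $W\setminus U$ is biased, and $|W|\leq2^{n-1}$. Hence
\[ \frac1{n!}=\frac1{|W|}\sum_{f\in W}\beta(f)\geq2^{1-n}\big(2^{-n}-2^{n-1}8^{-n}\big)\geq4^{-n}. \]
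This is impossible for large $n$, and the claim is proved.

Put $d=\lceil n/(4\log n)\rceil$. By the claim, there are $d$ linearly independent vectors $a\in\F_2^{n-1}$ for which $\sum_ia_if_i$ is biased. There are at most $2^{nd}$ ways to choose these $d$ vectors. For each fixed choice and for independent random $f_1,\dots,f_{n-1}$, the $d$ sums are independent and uniformly distributed in $V$. So Lemma \ref{biased} shows that, for large $n$,
\[ \pi_n\leq2^{nd}\,2^{-\gamma n^2d}\leq2^{-\gamma n^2d/2}\leq2^{-\gamma n^3/(8\log n)}. \]
By Lemma \ref{limit}, we have $0<1-\rw_n(G_m)\leq2\pi_n$ when $m$ is large. The theorem follows with $c=\gamma/9$.
\end{proof}

\section{Theorem \ref{main3} and the corollaries}\label{thm3}

Sambale and T\u{a}rn\u{a}uceanu \cite{ST} proved that $m$ cosets which do not cover a finite group miss a proportion of it that is bounded below in terms of $m$. They conjectured that the best bound is $2^{-m}$. Their theorem already yields Theorem \ref{main3} with a weaker constant. To keep the paper self-contained we include a short rank argument for the bound $2^{-m}$, without claiming priority for it.

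\begin{lemma}\label{cosets}
Let $H_1,\dots,H_m$ be subgroups of a finite group $G$, let $g_1,\dots,g_m\in G$, and put $U=G\setminus\bigcup_ig_iH_i$. If $U$ is nonempty, then $|U|\geq2^{-m}|G|$.
\end{lemma}
\begin{proof}
Choose functions $\phi_i\colon G\to\mathbb Q$ such that $\phi_i(x)=\phi_i(y)$ if and only if $xH_i=yH_i$. Consider the matrix with entries
\[ M(x,y)=\prod_{i=1}^m\big(\phi_i(x)-\phi_i(yg_i)\big)\qquad(x,y\in G). \]
Expanding the product we see that $M$ has rank at most $2^m$. Moreover, $M(x,y)\neq0$ if and only if $x\in yU$. So every column has $|U|$ nonzero entries, and no row is zero. Choose at most $2^m$ columns that span the column space. Their supports must cover $G$, whence $2^m|U|\geq|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
When all unknowns but one are fixed, a linear equation takes one of the forms $axb=cxd$, $axb=c$ or $a=c$. In each case its solution set is either empty or a left coset of a subgroup of $G$.

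Let $(g_1,\dots,g_n)$ satisfy none of the equations. For $0\leq i\leq n$, let $Y_i$ be the set of tuples of the form $(x_1,\dots,x_i,g_{i+1},\dots,g_n)$ that satisfy none of them. Then $|Y_0|=1$. Take a tuple in $Y_{i-1}$ and let its $i$th entry vary. By Lemma \ref{cosets}, at least $2^{-m}|G|$ of the resulting tuples lie in $Y_i$. Thus $|Y_i|\geq2^{-m}|G|\,|Y_{i-1}|$, and so $|Y_n|\geq2^{-mn}|G|^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{limit}, finite groups without $P_n$ exist for every $n\geq2$. Theorem \ref{main1} gives $1-\rho_n\geq2^{-45n^3\log^2n}$ for all $n\geq2$. Theorem \ref{main2} gives $1-\rho_n\leq2^{-cn^3/\log n}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that $(g_1,\dots,g_n)\in G^n$ is not rewriteable. Choose an open normal subgroup $N$ that contains none of the elements
\[ (g_1\cdots g_n)^{-1}g_{\sigma(1)}\cdots g_{\sigma(n)}\qquad(\sigma\neq1). \]
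Then $G/N$ does not have $P_n$. The image of a rewriteable tuple is rewriteable, so $\rw_n(G)\leq\rw_n(G/N)\leq\rho_n$, contrary to the hypothesis.
\end{proof}

\end{document}
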